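# Nested Gauged Q-Shells in Every Q-Ball Potential with a Unique Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauged Q-shells are hollow non-topological solitons. They have been found numerically in a few potentials, and Heeck, Rajaraman, and Verhaaren conjectured that they accompany Q-balls in most or all potentials. We prove that, at weak gauge coupling $e$, they exist in every smooth Q-ball potential with a unique massive vacuum, flat potentials included. In fact, for every $N$ there is a nodeless soliton made of exactly $N$ concentric shells, so the number of nodeless solitons at fixed frequency diverges as $e\to0$. We determine their limiting profiles, radii, and charges. They are local energy minima among spherical configurations and saddle points otherwise. An exact identity shows that the assumption on the vacuum cannot be dropped.

## I. Introduction

A complex scalar with attractive self-interactions can bind its conserved charge into a lump called a Q-ball [1]. These solitons survive when the $U(1)$ symmetry is weakly gauged [2,3]. Coulomb repulsion then also allows hollow solitons, the Q-shells. They were first seen in a V-shaped potential [4], and later in a logarithmic potential, where profiles with several maxima also appear [5,6]. Neither potential has a finite scalar mass.

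Heeck, Rajaraman, and Verhaaren [7] found Q-shells in the ordinary sextic potential, using numerics and a thin-wall ansatz. They conjectured that most, and perhaps all, Q-ball potentials have them. They also argued heuristically that the sextic potential has at most four nodeless solitons for given parameters, none with more than two walls. The analysis has since been extended to massive gauge bosons [8], and gauged Q-balls have been studied in flat potentials [9]. To our knowledge, the existence of a gauged Q-shell has not been proved in any smooth potential.

The closest rigorous work is nonrelativistic. D'Aprile and Wei [10] and Ruiz [11] constructed Schrödinger–Poisson states that concentrate on one sphere, for the pure power nonlinearity $u^p$ with $1<p<11/7$; see also Ref. [12]. The picture of a one-dimensional soliton wrapped on a sphere and held up by its own charge is already present there.

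Here we prove the conjecture at weak coupling for all smooth potentials with a unique massive vacuum, with no growth or nondegeneracy assumptions. We obtain any prescribed number of shells, so the count of four solitons fails even in the sextic potential. The method is to minimize $E-\omega Q$ among profiles with at most $N$ humps, and then to show that this restriction is inactive. It uses the elimination of the gauge field due to Benci and Fortunato [13], the Bogomolny–Modica bound on wall energies [14], and the Kohn–Sternberg strategy of finding local minimizers from a limiting problem [15].

Section II states the theorem. In Sec. III, we solve the limiting problem of $N$ infinitely thin shells, and in Sec. IV we construct the exact solutions. Section V treats degenerate vacua. Explicit formulas and nonspherical perturbations are discussed in Sec. VI, and Sec. VII concludes.

## II. Gauged Solitons

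The theory is $\mathcal L=|D_\mu\phi|^2-U-\frac14F_{\mu\nu}F^{\mu\nu}$, with $D_\mu=\partial_\mu-ieA_\mu$. We regard $U$ as a function of the amplitude $f=\sqrt2|\phi|$, set $h(f)=2U(f)/f^2$, and assume:

- **(U1)** $U$ is even and $C^2$, with $U(0)=0$ and $U''(0)=m^2>0$.
- **(U2)** There is no other vacuum, even at infinity: $\inf_{f\ge t}U>0$ for every $t>0$.
- **(U3)** The Q-ball condition holds: $\omega_0^2\equiv\inf h<m^2$.

Condition (U2) is automatic when $\omega_0>0$. It also holds for the usual flat potentials, which have $\omega_0=0$.

For $\phi=f(r)e^{i\omega t}/\sqrt2$ and $A_i=0$, define the local frequency $\theta=\omega-eA_0(r)$. The field equations are

$$f''+\frac2rf'=U'(f)-\theta^2f,\qquad \theta''+\frac2r\theta'=e^2f^2\theta,\tag{1}$$

with $f'(0)=\theta'(0)=0$, $f(\infty)=0$, and $\theta(\infty)=\omega$. The charge and energy are

$$Q=4\pi\int r^2\theta f^2\,dr,\qquad E=4\pi\int r^2\Big[\tfrac12f'^2+U+\tfrac12\theta^2f^2+\frac{\theta'^2}{2e^2}\Big]dr .$$

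**Theorem.** *Assume (U1)–(U3). Let $N\ge1$ and let $I\subset(\omega_0,m)$ be a compact interval. There are constants $e_N,c,C,\delta>0$ such that, for all $0<e<e_N$ and $\omega\in I$, Eq. (1) has a solution with $f>0$ and the following properties.*

*(a) The profile has exactly $N$ local maxima, at radii $R_1<\dots<R_N$. The radius $R_1$ and all spacings $R_{k+1}-R_k$ lie between $c/e^2$ and $C/e^2$, and $f(0)\le\exp(-c/e^2)$.*

*(b) $E<\omega Q<mQ$. The solution minimizes the energy among spherically symmetric configurations of the same charge that obey Gauss's law and whose amplitude is everywhere within $\delta/4$ of $f$.*

*(c) Every sequence with $e\to0$ and convergent $\omega$ has a subsequence along which*

$$e^2R_k\to x_k,\qquad \sup_r\Big|f(r)-\sum_kF_{\lambda_k}(r-R_k)\Big|\to0,$$

$$\frac{e^4Q}{4\pi}\to\sum_kq_k,\qquad \frac{e^4(E-\omega Q)}{4\pi}\to\min G_N .$$

*Here $F_\lambda$ is the planar soliton of Sec. III, and $(x_k,\lambda_k,q_k)$ minimizes the function $G_N$ of Eq. (4) at the limiting frequency.*

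## III. Thin-Shell Equilibria

For $\omega_0\le\lambda\le m$, let $a(\lambda)\in[0,\infty]$ be the first value of $t\ge0$ with $h(t)\le\lambda^2$. Define

$$T(\lambda)=2\int_0^{a(\lambda)}t\sqrt{h(t)-\lambda^2}\,dt,\qquad M(\lambda)=2\int_0^{a(\lambda)}\frac{t\,dt}{\sqrt{h(t)-\lambda^2}},\tag{2}$$

allowing the value $+\infty$. The tension $T$ is nonincreasing, positive for $\lambda<m$, and zero at $m$. As $\lambda'\downarrow\lambda$ we have $a(\lambda')\uparrow a(\lambda)$, so $T$ is right-continuous by monotone convergence. It is therefore lower semicontinuous, although it can jump.

Call $\lambda<m$ *regular* if $a(\lambda)<\infty$ and $h'(a(\lambda))<0$. This implies $\lambda>\omega_0$. For regular $\lambda$, let $F_\lambda(s)$ solve $F''=U'(F)-\lambda^2F$ with $F(0)=a(\lambda)$ and $F'(0)=0$. This planar soliton is even and decays exponentially. It has $F''(0)<0$ and $F'<0$ for $s>0$. The first integral $F'^2=F^2(h-\lambda^2)$ gives

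$$\int F_\lambda^2\,ds=M,\qquad \int\Big[\tfrac12F_\lambda'^2+U(F_\lambda)\Big]ds=T+\tfrac12\lambda^2M .\tag{3}$$

At regular $\lambda$ we also have $T'=-\lambda M$, as one sees by using $h$ as the integration variable near the turning point.

Energy minimization always selects regular frequencies. This is why no nondegeneracy assumption is needed.

**Lemma 1.** *Let $p>0$, and suppose that $\lambda<m$ minimizes $T(\lambda)+p\lambda$ on $[\omega_0,m]$. Then $\lambda$ is regular and $p=\lambda M(\lambda)$.*

*Proof.* Comparison with $m$ shows that $T(\lambda)<\infty$. If $\omega_0=0$, then $T(0)=2\int_0^\infty\sqrt{2U}\,dt=\infty$ by (U2). Hence $\lambda>0$ in all cases. For $\lambda'>\lambda$, minimality and Eq. (2) give

$$p(\lambda'-\lambda)\ge T(\lambda)-T(\lambda')\ge(\lambda'^2-\lambda^2)\int_0^{a(\lambda')}\frac{t\,dt}{\sqrt{h-\lambda^2}} .$$

Letting $\lambda'\downarrow\lambda$ yields $\lambda M\le p$, so $M$ is finite. Cauchy–Schwarz gives $a^4\le TM$, so $a$ is finite. Clearly $h'(a)\le0$. If $h'(a)=0$, then $h-\lambda^2=O((a-t)^2)$ and $M$ would diverge. Thus $\lambda$ is regular, and stationarity gives $p=-T'=\lambda M$. ∎

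Now take $N$ shells with radii $x_k/e^2$, charges $4\pi q_k/e^4$, and internal frequencies $\lambda_k$. We will show that $e^4(E-\omega Q)/4\pi$ reduces to

$$G_N=\sum_{k=1}^N\Big[x_k^2T(\lambda_k)-(\omega-\lambda_k)q_k\Big]+\frac12\sum_{k,l=1}^N\frac{q_kq_l}{\max(x_k,x_l)} .\tag{4}$$

Let $g_N$ be its infimum over $x_k>0$, $q_k\ge0$, and $\lambda_k\in[\omega_0,m]$. Set $G_0=g_0=0$.

**Lemma 2.** *For $\omega_0<\omega<m$ and every $N\ge1$, the infimum $g_N$ is attained and $g_N<g_{N-1}$. Every minimizer has distinct radii and regular frequencies $\lambda_k<\omega$, and satisfies*

$$q_k=x_k^2\lambda_kM(\lambda_k),\qquad \lambda_k=\omega-\sum_l\frac{q_l}{\max(x_k,x_l)} .\tag{5}$$

*Proof.* If $G_1<0$, then $\lambda<\omega$, $q>0$, and

$$G_1\ge x^2T(\omega)-\omega q+\frac{q^2}{2x}\ge x^2T(\omega)-\frac{\omega^2x}2 .$$

Thus $g_1$ is finite. Moreover, $G_1\le-c<0$ forces $q\le2\omega x$ and $2c/\omega^2\le x\le\omega^2/(2T(\omega))$. The cross terms in Eq. (4) are nonnegative, so for each $k$

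$$G_N\ge g_{N-1}+G_1(x_k,\lambda_k,q_k).\tag{6}$$

We proceed by induction on $N$. Take a minimizer of $G_{N-1}$, and let $\nu>\omega_0$ be the frequency of its innermost shell. For $N=1$, put $\nu=\omega$. Choose $\lambda\in(\omega_0,\nu)$ and $p>T(\lambda)/(\nu-\lambda)$. Insert a new shell $(x,\lambda,px^2)$ inside all the others. By Eq. (5), this changes $G$ by

$$x^2\big[T(\lambda)-(\nu-\lambda)p\big]+\tfrac12p^2x^3,$$

which is negative for small $x$. Hence $g_N<g_{N-1}$.

By Eq. (6), each shell of a minimizing sequence eventually has $G_1\le-c$ for some $c>0$. The sequence therefore stays in a compact set. Lower semicontinuity gives a minimizer, and every minimizer has $q_k>0$ and $\lambda_k<\omega$.

If two radii coincided, we could replace the two shells by one carrying their total charge and the smaller frequency. This would not increase $G$, contradicting $g_N<g_{N-1}$. Finally, Lemma 1 with $p=q_k/x_k^2$ gives regularity and the first relation in Eq. (5). Stationarity in $q_k$ gives the second. ∎

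Physically, the local frequency in the cavity of a thin shell still exceeds $\omega_0$, so the cavity can hold another shell.

## IV. Q-Shell Profiles

We now prove the theorem. Write $\varepsilon=e^2$. Profiles are nonnegative radial functions in $H^1(\mathbb R^3)$, which are continuous for $r>0$ and vanish at infinity. Constants $C$ do not depend on $\varepsilon$.

**Eliminating the gauge field.** Following Ref. [13], define

$$S(f,\theta)=\frac1{4\pi}\int\Big[\tfrac12|\nabla f|^2+U(f)-\tfrac12\theta^2f^2-\frac{|\nabla\theta|^2}{2\varepsilon}\Big]d^3x,\qquad J(f)=\max_\theta S(f,\theta).$$

Here $\theta-\omega$ vanishes at infinity and has square-integrable gradient, and $J=+\infty$ is allowed. The $\theta$-dependent part is a strictly concave quadratic functional. By the Lax–Milgram theorem, it has a unique maximizer $\theta_f$, which is radial, depends continuously on $f$, and solves the second equation in (1). Truncating $\theta$ shows that $0\le\theta_f\le\omega$.

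Consider any configuration with amplitude $f$, charge density $\sigma$, and electric field obeying $\nabla\cdot\mathbf E=e\sigma$. Its energy density is at least $\frac12|\nabla f|^2+U+\sigma^2/(2f^2)+\frac12\mathbf E^2$. Equality holds when there is no current, no magnetic field, and $\dot f=0$. Completing squares and using Gauss's law gives, for every $\theta$,

$$E-\omega Q\ge4\pi S(f,\theta)+\frac12\int\Big[\frac{(\sigma-\theta f^2)^2}{f^2}+\Big|\mathbf E-\frac{\nabla\theta}e\Big|^2\Big]d^3x,\tag{7}$$

with equality in the same case. In particular, $E-\omega Q\ge4\pi J(f)$, and solutions of Eq. (1) saturate this bound.

Let $\theta=\theta_f$, and regard the scaled charge $d\mu=(\varepsilon r)^2\theta f^2dr$ as a measure in $x=\varepsilon r$. Newton's formula reads $\omega-\theta=\int d\mu(y)/\max(x,y)$. Since $\theta\ge0$, it implies

$$\mu([0,x])\le\omega x .\tag{8}$$

It also gives

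$$\varepsilon^2J(f)=\int(\varepsilon r)^2\Big[\tfrac12f'^2+U+\tfrac12\theta^2f^2-\omega\theta f^2\Big]dr+\frac12\iint\frac{d\mu(x)\,d\mu(y)}{\max(x,y)} .\tag{9}$$

**Profiles with at most $N$ humps.** By (U1), we can fix $\delta,\gamma>0$ such that

$$U'(t)\ge(\omega^2+\gamma^2)t\qquad\text{for }0\le t\le2\delta,\ \omega\in I.\tag{10}$$

A *hump* is a connected component of $\{r>0:f\ge\delta\}$ on which $f$ somewhere exceeds $2\delta$. Let $\mathcal A_N$ be the set of profiles with at most $N$ humps. A profile lies outside $\mathcal A_N$ exactly when it has $N+1$ points with $f>2\delta$, separated by points with $f<\delta$. Hence $\mathcal A_N$ is closed under pointwise convergence on $r>0$.

Suppose $J(f)\le0$. Let $r_*=x_*/\varepsilon$ be the supremum of the radii where $f>2\delta$, or zero if there are none. The trial field $\theta=\omega(1-r_*/r)_+$ and Eq. (10) give $\varepsilon^2J\ge B-\omega^2x_*/2$, where

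$$B=\int_0^{r_*}(\varepsilon r)^2\big(\tfrac12f'^2+U\big)dr+\frac12\int_{r_*}^\infty(\varepsilon r)^2\big(f'^2+\gamma^2f^2\big)dr\ge2\gamma\delta^2x_*^2 .$$

The last step uses $f'^2+\gamma^2f^2\ge2\gamma|ff'|$. Thus $x_*$ and $B$ are bounded. Together with Eq. (8), this gives

$$x_*\le C,\qquad\int(\varepsilon r)^2(f'^2+U)\,dr\le C,\qquad\mu([0,\infty))\le C .\tag{11}$$

For fixed $\varepsilon$, Eq. (11) bounds $f$ in $H^1$. Indeed, $f^2\le CU$ where $f\le\delta$, while the set $\{f>\delta\}$ has bounded volume by (U2), so Sobolev's inequality controls $f$ there.

Since $J(0)=0$, we may take a minimizing sequence in $\mathcal A_N$ with $J\le0$. A subsequence converges weakly, and locally uniformly on $r>0$, to some $f\in\mathcal A_N$. The functional $S(\cdot,\theta_f)$ is lower semicontinuous along it. For $r\le C/\varepsilon$, this follows from Rellich's theorem and $U\ge0$. For larger $r$, it follows from Fatou's lemma, because $U-\frac12\theta_f^2f^2\ge0$ there. Since $S(\cdot,\theta_f)\le J$, with equality at $f$, the limit minimizes $J$ on $\mathcal A_N$.

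From now on, $f$ denotes such a minimizer. We take any sequence with $\varepsilon\to0$ and $\omega$ converging in $I$, and pass to subsequences freely.

**Upper bound.** Take a minimizer of $G_N$ and a small $t>0$. For small $\varepsilon$, the profile

$$\tilde f(r)=\sum_k\big(F_{\lambda_k}(r-x_k/\varepsilon)-t\big)_+$$

consists of $N$ disjoint single-peaked layers, so it belongs to $\mathcal A_N$. Give the $k$th layer the charge density $\lambda_k\tilde f^2$, and take $\mathbf E$ to be the Coulomb field. Let $\varepsilon\to0$ and then $t\to0$. By Eqs. (3) and (5), $\varepsilon^2(E-\omega Q)/4\pi$ tends to $g_N$. Equation (7) therefore gives

$$\limsup\varepsilon^2J(f)\le g_N .\tag{12}$$

**Lower bound.** By (U2) and Eq. (11), a hump with endpoints $r_-<r_+$ has $(\varepsilon r_+)^3-(\varepsilon r_-)^3\le C\varepsilon$. Along a subsequence, each hump thus converges to a point in the variable $x$. Let $x_1<\dots<x_j$, with $0\le j\le N$, be the distinct nonzero limit points.

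Define windows $W_0=\{\varepsilon r<\eta\}$ and $W_k=\{|\varepsilon r-x_k|<\eta\}$. Let $\eta\to0$ so slowly that $\eta/\varepsilon\to\infty$ and every hump lies in $W_0$ or in the middle half of some $W_k$.

Outside the windows, $f\le2\delta$, and the bracket in Eq. (9) equals

$$\tfrac12f'^2+\tfrac12(h-\omega^2)f^2+\tfrac12(\theta-\omega)^2f^2\ge0 .$$

By Eq. (8), the window $W_0$ contributes at least $-\omega^2\eta$.

For $k\ge1$, let $R_k$ be a maximum point of $f$ in $W_k$. It lies in a hump. Equation (11) gives $\int_{W_k}(f'^2+U)\,dr\le C$, which has two consequences by (U2):

- The humps in $W_k$ have bounded length. Hence $f(R_k)\le C$, and then $\int_{W_k}f^2dr\le C$.
- On each side of $R_k$, the infimum of $f$ over $W_k$ tends to zero.

Define $\hat\lambda_k^2=\min_{[0,f(R_k)]}h$ and $w=f\sqrt{h(f)-\hat\lambda_k^2}$. On $W_k$, the bracket in Eq. (9) equals

$$\tfrac12(f'^2+w^2)+\tfrac12(\theta-\hat\lambda_k)^2f^2-(\omega-\hat\lambda_k)\theta f^2 .$$

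The profile climbs from $o(1)$ to at least $a(\hat\lambda_k)$ and returns, so

$$\frac12\int_{W_k}(f'^2+w^2)\,dr\ge\int_{W_k}|f'|\,w\,dr\ge T(\hat\lambda_k)-o(1).$$

Pass to a subsequence on which $\hat\lambda_k\to\lambda_k$, $\mu(W_k)\to q_k$, and

$$\frac12\int_{W_k}(f'^2+w^2)\,dr\to D_k,\qquad\frac12\int_{W_k}(\theta-\hat\lambda_k)^2f^2dr\to Z_k .$$

Lower semicontinuity of $T$ gives $D_k\ge T(\lambda_k)$. In the Coulomb term of Eq. (9), discard all charge outside $W_1,\dots,W_j$. With Eq. (12), we obtain

$$g_N\ge\lim\varepsilon^2J(f)\ge G_j(x,\lambda,q)+\sum_{k=1}^jx_k^2\big[D_k-T(\lambda_k)+Z_k\big]\ge g_j .\tag{13}$$

Lemma 2 gives $g_j>g_N$ for $j<N$. Hence $j=N$, and every inequality in Eq. (13) is an equality. It follows that:

- $(x,\lambda,q)$ minimizes $G_N$.
- $D_k=T(\lambda_k)$ and $Z_k=0$.
- Each of $W_1,\dots,W_N$ contains exactly one hump, and there are no others.

The discarded integral outside the windows also tends to zero. It controls the charge there, since $h-\omega^2\ge\gamma^2$. Thus the total scaled charge tends to $\sum_kq_k$.

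**The shape of each shell.** Fix $k$. The functions $f(R_k+s)$ converge locally uniformly and weakly in $H^1_{\rm loc}$ to some $u\in H^1(\mathbb R)$. The limit is maximal at $s=0$, and $\min_{[0,u(0)]}h=\lambda_k^2$. Because $\lambda_k$ is regular, this forces $u(0)=a(\lambda_k)$.

With $w=u\sqrt{h(u)-\lambda_k^2}$, lower semicontinuity gives

$$\frac12\int\big(u'+\operatorname{sgn}(s)\,w\big)^2ds=\frac12\int(u'^2+w^2)\,ds-T(\lambda_k)\le D_k-T(\lambda_k)=0 .$$

Hence $u$ is the planar soliton, possibly with a plateau of length $d\ge0$ inserted at its top. The charge excludes the plateau. By Eq. (5) and $Z_k=0$,

$$\lambda_kM=\frac{q_k}{x_k^2}=\lim\int_{W_k}\theta f^2dr=\lambda_k\lim\int_{W_k}f^2dr\ge\lambda_k\big(M+d\,a^2\big).$$

So $d=0$ and $u=F_{\lambda_k}$. Gauss's law and Eq. (8) give $\theta'=O(\varepsilon)$ on $W_k$. Together with $Z_k=0$, this shows that $\theta(R_k+s)\to\lambda_k$ locally uniformly.

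**The gaps are empty.** Given $0<\beta<\delta$, choose $L$ with $F_{\lambda_k}(L)<\beta$ for all $k$. Call the intervals $|r-R_k|\le L$ the cores. For small $\varepsilon$, we have $f<\beta$ at their ends. The cores then contain all the humps, so $f\le2\delta$ elsewhere.

Let $\tilde f=f$ in the cores and $\tilde f=\min(f,\beta)$ elsewhere. Then $\tilde f\in\mathcal A_N$. By Eq. (10), $U(t)-\frac12\theta^2t^2$ is strictly increasing on $[0,2\delta]$ whenever $0\le\theta\le\omega$. If $\tilde f\neq f$, it follows that

$$J(\tilde f)=S(\tilde f,\theta_{\tilde f})<S(f,\theta_{\tilde f})\le J(f),$$

which is impossible. Hence $f\le\beta$ outside the cores. Since $\beta$ is arbitrary, the uniform convergence in (c) follows.

**The restriction is inactive.** Put $\Psi(r)=\max_kF_{\lambda_k}(r-R_k)$. For small $\varepsilon$, $\sup|f-\Psi|<\delta/4$. Suppose that a profile within $\delta/4$ of $f$ had $N+1$ humps. Then $\{\Psi>3\delta/2\}$ would have at least $N+1$ components, whereas it is a union of $N$ intervals. So all such profiles lie in $\mathcal A_N$, and $f$ minimizes $J$ among them.

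Let $\chi$ be a smooth radial test function, and set $f_t=|f+t\chi|$. For small $t$ of either sign,

$$0\le J(f_t)-J(f)\le S(f+t\chi,\theta_{f_t})-S(f,\theta_{f_t}).$$

Dividing by $|t|$ and letting $t\to0^\pm$ gives the first equation in (1). The fields are bounded, so elliptic regularity makes them a classical solution on $\mathbb R^3$. The strong maximum principle gives $f>0$, and $\theta\le\omega<m$ gives exponential decay. Part (b) now follows from Eq. (7) and $g_N<0$.

It remains to count the maxima. By Eq. (1), the convergence to $F_{\lambda_k}$ holds in $C^2$ on each core, so each core contains exactly one local maximum. Outside the cores, $\nabla^2f\ge\gamma^2f>0$, so there are no others. In the central cavity, $(rf)''\ge\gamma^2rf$ implies

$$f(r)\ge f(0)\,\frac{\sinh\gamma r}{\gamma r}.$$

Taking $r=R_1-L$ gives the bound on $f(0)$.

Every sequence with $\varepsilon\to0$ and $\omega\in I$ thus has a subsequence on which all the assertions hold. If no uniform constants $e_N,c,C$ existed, a sequence of counterexamples would contradict this. The theorem is proved. ∎

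## V. Conditions for Q-Shells

Assumption (U2) cannot be dropped. In the dimensionless variables of Ref. [7], $e$ and $\omega$ become $\alpha$ and $\Omega$, and the sextic potential is

$$U=\tfrac12f^2\big[(1-f^2)^2+\Omega_0^2\big],\qquad m^2=1+\Omega_0^2 .\tag{14}$$

The theorem covers every $\Omega_0>0$. At $\Omega_0=0$ there is a second vacuum at $f=1$. Q-balls still exist, but the shell ansatz of Ref. [7] has no solution. We now turn that observation into an exact statement.

**Proposition.** *Let $\Omega_0=0$, $\alpha>0$, and $0<\Omega\le1-\alpha^2/4$. Every nontrivial localized solution of Eq. (1), with or without nodes, satisfies*

$$f(0)^2\ge1-\theta(0)>1-\Omega .$$

*Proof.* Gauss's law shows that $\theta$ is positive and increasing, and that $r\theta$ is convex. Hence $(r\theta)'\le\Omega$. Put $z=1-f^2$ and define the Pohozaev-type function

$$P=\tfrac12r^3\big[f'^2+f^2(\theta^2-z^2)\big]+\tfrac14r^2(\theta-z)' .$$

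Using $U'=f(3z^2-2z)$ and Eq. (1), we find

$$P'=r^2f^2\Big[\theta\Big((r\theta)'+\frac{\alpha^2}4\Big)-z\Big]\le r^2f^2(\theta-z).$$

Suppose $z(0)>\theta(0)$. Then $P$ decreases strictly from $P(0)=0$ for as long as $z>\theta$. At a first radius where $z=\theta$, we would have $(\theta-z)'\ge0$ and thus $P\ge0$, a contradiction. If there is no such radius, the exponential decay of $f$ and $f'$ gives $P(\infty)=\frac14\lim r^2\theta'>0$, again a contradiction. ∎

In the rolling-particle language of Ref. [7], the effective potential is $V=\frac12f^2(\theta^2-z^2)$. The particle must start at or beyond the first positive zero of $V$, on the far side of the valley. This excludes both narrow and wide Q-shells at every fixed $\Omega<1$ once the coupling is small.

## VI. Results

**One shell.** Minimizing $G_1$ over $q$ and $x$ shows that $\lambda$ maximizes $(\omega-\lambda)^4/T(\lambda)$ on $[\omega_0,\omega]$. To leading order in $e$, for every potential covered by the theorem,

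$$\omega=\lambda+\frac{4T}{\lambda M},\qquad R\simeq\frac{(\omega-\lambda)^2}{4e^2T},\qquad Q\simeq\frac{\pi(\omega-\lambda)^3}{e^4T},\qquad\frac EQ\simeq\frac{3\omega+\lambda}4 .\tag{15}$$

**The sextic potential.** For Eq. (14), the integrals (2) are elementary. With $b=\operatorname{sech}M$ and $\tau=\tanh M$,

$$\lambda^2=\Omega_0^2+b^2,\qquad T=\tfrac12(\tau-Mb^2),\qquad\Omega=\frac{\Omega_0^2+2\tau/M-b^2}{\lambda}.\tag{16}$$

The last equation determines $M$ uniquely when $\Omega<m$. To see this, note that $\Omega\lambda<(m^2+\lambda^2)/2$. With $y=2M$, this inequality is

$$8\sinh y-y\cosh y-7y=\sum_{j\ge1}\frac{7-2j}{(2j+1)!}\,y^{2j+1}<0 .$$

The coefficients change sign once, so the series has a single positive zero. It is positive at $y=6$, and therefore $M>3$. Using $\Omega/\lambda<m/\lambda\le1/b$, we then get

$$\lambda\frac{d\Omega}{dM}\le-\frac{\tau}{M^2}\Big[2-\frac{2Mb^2}\tau-2M^2b^2-M^2b\Big]<0,$$

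because the three subtracted terms decrease for $M\ge3$ and sum to less than $1.2$ at $M=3$. Every root is a downward crossing, so there is only one. For a single sextic shell, the limits in (c) thus need no subsequences.

Setting $b=0$ and $\tau=1$ gives the width $M=2/[\Omega_0(\Omega-\Omega_0)]$ and the radius $R=(\Omega-\Omega_0)^2/(2\alpha^2)$. These are the leading narrow-shell formulas of Ref. [7]. Equation (16) supplies their exact corrections in the limit $\alpha\to0$. The bound $M>3$, or $b^2<0.01$, helps explain the accuracy of the thin-wall ansatz.

**Flat potentials.** Suppose $U\to U_\infty>0$ at large field. Rescaling $t$ in Eq. (2) gives $\lambda T\to\pi U_\infty$ as $\lambda\to0$. Taking $e\to0$ and then $\omega\to0$, we must maximize $\lambda(\omega-\lambda)^4$, so

$$\lambda\simeq\frac\omega5,\qquad R\simeq\frac{4\omega^3}{125\pi U_\infty e^2},\qquad E\simeq\frac45\,\omega Q .$$

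Heeck and Zhi [9] found that gauged Q-balls in such a potential reach a maximal radius of order $e^{-1}$ and a maximal charge of order $e^{-3}$. The same theory therefore contains parametrically larger solitons, with $R\sim e^{-2}$ and $Q\sim e^{-4}$.

**Nonspherical perturbations.** Part (b) does not extend beyond spherical symmetry. Let $F=F_{\lambda_N}$ and $R=R_N$. The zero mode $F'$ of $-\partial_s^2+U''(F)-\lambda_N^2$ has a node. There is therefore a smooth compactly supported $\chi$ on which the quadratic form of this operator equals $-1$.

Take $\tilde f=f+t\chi(r-R)Y_\ell$, where $Y_\ell$ is a real normalized spherical harmonic with $\ell\ge1$. Use the charge density $\sigma=(1+O(t^2))\,\theta\tilde f^2$, with the constant prefactor chosen to preserve $Q$, and its Coulomb field. The first-order change of $\sigma$ is $2t\theta f\chi Y_\ell$. By the multipole expansion, its Coulomb energy is at most $Ct^2e^2R^3/(2\ell+1)$. Since $e^2R$ is bounded, the equality case of Eq. (7) gives

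$$\frac{d^2E}{dt^2}\Big|_{t=0}\le R^2\Big[-1+\frac C{2\ell+1}+o(1)\Big].$$

This is negative for fixed large $\ell$ and small $e$. The solutions are thus saddle points of the energy at fixed charge. This is consistent with the breakup of a Q-shell seen in the three-dimensional simulations of Ref. [16].

## VII. Conclusion

At weak coupling, every smooth Q-ball potential with a unique massive vacuum supports Q-shells, and these can be nested any prescribed number of times. This proves the ubiquity conjecture for that class and shows that the number of nodeless solitons has no uniform bound. The sextic potential with degenerate vacua shows that the statement does not extend to all Q-ball potentials.

The proof gives no numerical value for $e_N$, which may be very small for $N\ge2$, so there is no conflict with the numerical results of Ref. [7]. It does not cover the endpoint $\omega=m$ or construct the wide Q-shell branch. Our stability statements concern the energy, and the time evolution of nested shells remains open.
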